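\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The spherical $p$-Laplace Lane--Emden equation]{The spherical $p$-Laplace Lane--Emden equation on closed manifolds: Uniqueness, rigidity and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the uniqueness theorem of Gidas--Spruck and Bidaut-V\'eron--V\'eron, for every $p>1$, to the equation satisfied by the angular part of a separable solution of $-\Delta_p w=w^q$. On a closed $n$-manifold with $\Ric\ge n-1$, all positive solutions are constant when $(n-p)q<n(p-1)+p$. In the case of equality only the unit sphere carries nonconstant solutions, and beyond it the statement is false. For the same equation with arbitrary positive coefficients, we give an explicit algebraic lower bound on the Ricci curvature which forces constancy in the whole subcritical range, and we find a large set of parameters for which the optimal bound is the one predicted by linearization. The proofs rest on a monotonicity formula for the maximum of the gradient over the level sets of a solution.
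\end{abstract}

\maketitle

{\small {\bf Keywords:} Quasilinear Lane--Emden equation, separable solutions, spherical $p$-harmonic operator, Ricci curvature, uniqueness and rigidity, monotonicity formula.}

\section{Introduction}

In their fundamental study of isolated singularities of the Lane--Emden equation, Gidas and Spruck \cite{GS} were led to the problem
\begin{equation}\label{semilinear}
\Delta u-\lambda u+u^q=0,\qquad u>0,
\end{equation}
on the sphere $\mathbb S^{N-1}$. Indeed, for $\beta=\frac{2}{q-1}$ and $\lambda=\beta(N-2-\beta)$, the function $w=|x|^{-\beta}u(x/|x|)$ solves $-\Delta w=w^q$ in $\mathbb R^N\setminus\{0\}$ exactly when $u$ solves \eqref{semilinear}. Whether such a singularity is radial thus depends on whether $u$ is constant. Building on \cite{GS} and on the work of Obata \cite{Obata}, Bidaut-V\'eron and V\'eron answered this question on manifolds. Here and below, $(M,g)$ is a closed connected Riemannian manifold of dimension $n\ge2$.

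\begin{theorem}[\cite{BVV}]\label{BVV}
Let $\lambda>0$, $q>1$ and $\Ric\ge(n-1)Kg$. Suppose that
$$
(q-1)\lambda\le nK\qquad\text{and}\qquad (n-2)q\le n+2,
$$
and that one of the two inequalities is strict. Then every solution of \eqref{semilinear} is constant.
\end{theorem}

For the values of $\lambda$ coming from $\mathbb R^N$, this covers $q<\frac{N+1}{N-3}$. Theorem \ref{BVV} also yields sharp Sobolev inequalities. We refer to Brezis and Li \cite{BL} and Wang \cite{Wang} for further results of this type.

\medskip

The problem of finding quasilinear versions of Theorem \ref{BVV} was raised by V\'eron \cite{Veron}; see also the introduction of \cite{MWWZ}. For the equation $\Delta_pu-\lambda u^{p-1}+u^q=0$ with subcritical $q$, where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, an answer was recently given by Ma, Wei, Wu and Zhu \cite{MWWZ}. They showed that positive solutions are constant for small $\lambda$ if $1<p<2$, while nonconstant ones exist for every $\lambda>0$ if $2<p<n$.

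When $p\ne2$, however, it is a different equation that governs singularities. Let $p>1$ and $q>p-1$, and write throughout
\begin{equation}\label{sigmaD}
\sigma=q+1-p>0,\qquad D=n(p-1)+p .
\end{equation}
On the cone $\big((0,\infty)\times M,\,dr^2+r^2g\big)$, a positive function $w=r^{-\beta}u$, with $u$ defined on $M$, solves $-\Delta_pw=w^q$ if and only if
\begin{equation}\label{main}
\dv\Big((\beta^2u^2+|\nabla u|^2)^{\frac{p-2}{2}}\nabla u\Big)-\lambda(\beta^2u^2+|\nabla u|^2)^{\frac{p-2}{2}}u+u^q=0
\end{equation}
on $M$, where
\begin{equation}\label{LE}
\beta=\frac p\sigma,\qquad \lambda=\beta\big(n-(\beta+1)(p-1)\big).
\end{equation}
By a solution of \eqref{main} we always mean a positive $C^2$ solution. Integration over $M$ shows that there is none if $\lambda\le0$. If $\lambda>0$, there is exactly one constant solution, namely $(\lambda\beta^{p-2})^{1/\sigma}$.

On the circle, \eqref{main} is an ordinary differential equation and was studied by Bidaut-V\'eron, Jazar and V\'eron \cite{BJV}. Porretta and V\'eron \cite{PV} considered the Dirichlet problem on spherical domains, where $q=\frac{D}{n-p}$ appears as a critical exponent. To the best of our knowledge, no counterpart of Theorem \ref{BVV} has appeared for \eqref{main} with $p\neq2$ and $n\ge2$. One obstacle is that \eqref{main} is in general not variational. Another is that the operator is not homogeneous in $\nabla u$, so that no power of $u$ is singled out as in Obata's method.

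\medskip

Our first main theorem gives the complete answer for the parameters \eqref{LE}.

\begin{theorem}\label{thm:LE}
Let $p>1$ and $q>p-1$, let $\beta,\lambda$ be given by \eqref{LE}, and let $\Ric\ge(n-1)g$.
\begin{itemize}
\item[(i)] If $(n-p)q<D$, then every solution of \eqref{main} is constant.
\item[(ii)] If $(n-p)q=D$ and $u$ is a nonconstant solution, then $(M,g)$ is the unit sphere and $u$ is an increasing function of the distance from a point. The unit sphere does carry a curve of such solutions.
\item[(iii)] If $(n-p)q>D$, then \eqref{main} has nonconstant solutions on some round spheres of radius less than $1$.
\end{itemize}
\end{theorem}

With $M=\mathbb S^{N-1}$, and noting that $\lambda>0$ means $(N-p)q>N(p-1)$, we obtain the following.

\begin{cor}\label{cor}
Let $N\ge3$, $1<p<N$ and $q>\frac{N(p-1)}{N-p}$. If $(N-1-p)q<N(p-1)+1$, then the only positive $C^2$ solution of $-\Delta_pw=w^q$ in $\mathbb R^N\setminus\{0\}$ which is homogeneous of degree $-p/\sigma$ is the radial one. If $(N-1-p)q=N(p-1)+1$, there is a curve of nonradial ones.
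\end{cor}

We next allow $\beta$ and $\lambda$ to be arbitrary positive numbers. In the whole subcritical range, constancy follows from a single algebraic inequality. We write $x_+=\max\{x,0\}$.

\begin{theorem}\label{thm:alg}
Let $p>1$, $q>p-1$, $\beta,\lambda>0$ and $(n-p)q<D$. If $\Ric\ge(n-1)Kg$ and
\begin{equation}\label{alg}
nK\ \ge\ \sigma\lambda+\frac{(p-2)^2\,(D\lambda-nq\beta^2)^2\,\sigma\,\big((n-1)^2\sigma-4n(p-1)\big)_+}{16\,n(n+1)^2(p-1)^2\,q\,\beta^2\,\big(D-(n-p)q\big)},
\end{equation}
then every solution of \eqref{main} is constant.
\end{theorem}

For $p=2$ the last term of \eqref{alg} vanishes, and we recover the subcritical case of Theorem \ref{BVV}. The condition $nK\ge\sigma\lambda$ is the one suggested by linearizing \eqref{main} at its constant solution. To say when it suffices, we introduce the quadratic polynomial
\begin{equation}\label{P}
P(\zeta)=n\zeta^2-(n-1)\sigma\zeta+(p-1)\sigma
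\end{equation}
and the two numbers
\begin{equation}\label{zetas}
\zeta_0=\frac{n\sigma-2(p-1)+(p-2)\lambda\beta^{-2}}{n+2},\qquad \zeta_\infty=\frac{(p-1)(n\sigma-p)}{D}.
\end{equation}

\begin{theorem}\label{thm:lin}
Let $p>1$, $q>p-1$ and $\beta,\lambda>0$, and suppose that $P\ge0$ on the closed segment joining $\zeta_0$ and $\zeta_\infty$. If $\Ric\ge(n-1)Kg$ and $nK\ge\sigma\lambda$, then every solution of \eqref{main} is constant, unless
\begin{equation}\label{exceptional}
nK=\sigma\lambda,\qquad (n-p)q=D,\qquad (p-2)(D\lambda-nq\beta^2)=0
\end{equation}
and $(M,g)$ is the round sphere of curvature $K$.
\end{theorem}

The next theorem shows that Theorem \ref{thm:lin} is sharp in several respects.

\begin{theorem}\label{thm:bif}
Let $p>1$, $q>p-1$ and $\beta,\lambda>0$. There is a continuous function $\varepsilon\mapsto K_\varepsilon$ on some interval $[0,\varepsilon_0)$, with $nK_0=\sigma\lambda$, such that for $\varepsilon>0$ the round $n$-sphere of curvature $K_\varepsilon$ carries a nonconstant solution $u_\varepsilon$ of \eqref{main}. As $\varepsilon\to0$, these solutions tend to the constant one. Moreover:
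\begin{itemize}
\item[(i)] if $P(\zeta_0)<0$, then $nK_\varepsilon>\sigma\lambda$ for all small $\varepsilon>0$;
\item[(ii)] if $(n-p)q=D$ and $(p-2)(D\lambda-nq\beta^2)=0$, then $nK_\varepsilon=\sigma\lambda$ for all $\varepsilon$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:cases}
By \eqref{Pinfty} and \eqref{diff} below, the hypothesis on $P$ in Theorem \ref{thm:lin} holds in each of the following cases.
\begin{itemize}
\item[(a)] $(n-1)^2\sigma\le4n(p-1)$, with $\beta$ and $\lambda$ arbitrary. Here $P\ge0$ on $\mathbb R$.
\item[(b)] $(n-p)q\le D$ and $(p-2)(D\lambda-nq\beta^2)P'(\zeta_\infty)\ge0$. Here $P$ lies above its tangent line at $\zeta_\infty$, which is nonnegative on the segment.
\end{itemize}
For $1<p<2$ the bound in {\rm(a)} cannot be improved. Indeed, suppose that it fails. Then the number $\Lambda$ defined by
$$
(2-p)\Lambda=\frac{n^2-n+2}{2n}\,\sigma-2(p-1)
$$
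is positive. For $\lambda=\Lambda\beta^2$ the point $\zeta_0$ is the minimum point of $P$, and $P(\zeta_0)<0$. By Theorem \ref{thm:bif}, the condition $nK\ge\sigma\lambda$ is then insufficient, even if $q$ is subcritical. This does not happen for $p=2$.
\end{remark}

All our uniqueness results come from one criterion. For $y>0$, set
\begin{equation}\label{jtau}
j(y)=y(\beta^2+y^2)^{\frac{p-2}{2}},\qquad \tau(y)=\frac{1}{y\,j(y)^{n+1}}\int_0^y j(\eta)^{n+1}\,d\eta,
\end{equation}
and
\begin{equation}\label{zetaG}
\begin{split}
\zeta(y)&=\zeta_\infty+\frac{D\lambda-nq\beta^2}{(n+1)\beta^2}\Big(\tau(y)-\frac1D\Big),\\
G(y)&=nK-\sigma\lambda+y^2P(\zeta(y)).
\end{split}
\end{equation}

\begin{theorem}\label{thm:crit}
Let $p>1$, $q>p-1$, $\beta,\lambda,K>0$ and $\Ric\ge(n-1)Kg$. Suppose that $G\ge0$ on $(0,\infty)$ and that \eqref{main} has a nonconstant solution $u$. Then $G\equiv0$, $(M,g)$ is the round sphere of curvature $K$, and $u$ is an increasing function of the distance from a point.
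\end{theorem}

Let us comment on the method. The proofs in \cite{GS,BVV,MWWZ} use integral identities on $M$. We follow instead the maximum of $|\nabla\log u|$ over each level set of $u$. This function defines a monotone solution of \eqref{main} on a weighted interval which inherits the curvature bound of $M$. The idea of comparing the gradient at a given height with a one-dimensional model is due to Kr\"oger \cite{Kroger} and Bakry and Qian \cite{BQ}. It was developed for nonlinear equations by Valtorta \cite{Valtorta} and Andrews and Xiong \cite{AX}, and more recently in \cite{EGM,Recent}. Here no model is fixed in advance, and the weighted interval is built from the solution. The main new ingredient is a monotone quantity on this interval. For $p=2$, it is the trace-free Hessian of $u^{-\zeta_\infty}$ up to a factor, as in Obata's method. For $p\ne2$, the constant exponent is replaced by the function $\zeta(y)$ of the gradient.

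We close with two questions which we do not settle. When $P$ takes negative values between $\zeta_0$ and $\zeta_\infty$, we do not know the optimal curvature bound for general $\beta$ and $\lambda$, and we do not expect \eqref{alg} to be optimal. Also, Corollary \ref{cor} concerns homogeneous solutions only. The convergence of general singular solutions to homogeneous ones is not addressed here.

\medskip

Section 2 collects notation and some elementary facts. Section 3 contains the reduction to one dimension, and Section 4 the monotonicity formula and the proof of Theorem \ref{thm:crit}. Theorem \ref{thm:bif} is proved in Section 5, Theorem \ref{thm:LE} in Section 6, and Theorems \ref{thm:alg} and \ref{thm:lin} in Section 7.

\section{Notations and preliminaries}

In Sections 2--5 we assume $p>1$, $q>p-1$ and $\beta,\lambda>0$, and we write $\Lambda=\lambda/\beta^2$.

\subsection{The logarithmic form of the equation}

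Let $u$ be a solution of \eqref{main} and $v=\log u$. Dividing \eqref{main} by $u^{p-1}$ gives
\begin{equation}\label{veq}
\dv\Big((\beta^2+|\nabla v|^2)^{\frac{p-2}{2}}\nabla v\Big)=b(|\nabla v|)-e^{\sigma v},
\end{equation}
where
\begin{equation}\label{b}
b(y)=\big(\lambda-(p-1)y^2\big)(\beta^2+y^2)^{\frac{p-2}{2}}=\big(\lambda-(p-1)y^2\big)\frac{j(y)}{y}.
\end{equation}
Since $\beta>0$ and $\nabla v$ is bounded, this equation is uniformly elliptic. Hence $v$ is smooth by Schauder theory. Note also that
\begin{equation}\label{kappa}
\frac{yj'(y)}{j(y)}=1+(p-2)\frac{y^2}{\beta^2+y^2}
\end{equation}
lies between $1$ and $p-1$. In particular, $j'>0$.

\subsection{The polynomial $P$}

Substituting \eqref{zetas} into \eqref{P} gives
$$
\frac{D^2}{p-1}P(\zeta_\infty)=-n(n-p)\sigma^2+n\big(p^2-(n-p)(p-1)\big)\sigma+np^2(p-1).
$$
The right side equals $n(\sigma+p-1)\big(p^2-(n-p)\sigma\big)$, and therefore
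\begin{equation}\label{Pinfty}
P(\zeta_\infty)=\frac{n(p-1)\,q\,\big(D-(n-p)q\big)}{D^2}.
\end{equation}
Directly from \eqref{zetas} we also have
\begin{equation}\label{diff}
\zeta_0-\zeta_\infty=\frac{(p-2)(D\Lambda-nq)}{(n+2)D}.
\end{equation}

\subsection{The auxiliary functions}

We shall use the identities
$$
D-1=(n+1)(p-1),\qquad D+n=(n+1)p,\qquad D-n-2=(n+1)(p-2).
$$
With $A=n\sigma+1-p-\Lambda$, the definition of $\zeta$ in \eqref{zetaG} can be written as
\begin{equation}\label{zeta2}
(n+1)\zeta(y)=A+(D\Lambda-nq)\tau(y).
\end{equation}
We set
\begin{equation}\label{zW}
z(y)=y\zeta(y),\qquad W(y)=b(y)-j(y)z(y).
\end{equation}
The function $\zeta$ was chosen so that part (ii) of the next lemma holds.

\begin{lemma}\label{lem:aux}
The function $\zeta$ is real analytic on $(0,\infty)$ and has the following properties.
\begin{itemize}
\item[(i)] It takes values in the closed segment joining $\zeta_0$ and $\zeta_\infty$. It tends to $\zeta_0$ as $y\to0$ and to $\zeta_\infty$ as $y\to\infty$.
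\item[(ii)] $W'(y)=n\big(z(y)-\sigma y\big)j'(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Analyticity is clear from \eqref{jtau}. We have $(yj^{n+1})'=\big(1+(n+1)yj'/j\big)j^{n+1}$. By \eqref{kappa}, the factor in parentheses lies between $n+2$ and $D$, and it tends to these values at $0$ and $\infty$ respectively. Hence $\tau$ lies between $\frac1{n+2}$ and $\frac1D$ and has these limits. Together with \eqref{diff}, this proves (i).

By \eqref{kappa}, $\beta^2(j/y)'=(p-1)j-yj'$. Thus
$$
b'+n\sigma yj'=(p-1)(\Lambda-1)j+Ayj'.
$$
On the other hand, \eqref{zeta2} says that
$$
(n+1)j^{n+1}z=Ayj^{n+1}+(D\Lambda-nq)\int_0^yj^{n+1}\,d\eta .
$$
We differentiate this and use $A+D\Lambda-nq=(n+1)(p-1)(\Lambda-1)$. The result is
$$
(j^{n+1}z)'=j^n\big(Ayj'+(p-1)(\Lambda-1)j\big)=j^n(b'+n\sigma yj').
$$
Therefore $(jz)'+nj'z=b'+n\sigma yj'$, which is (ii).
\end{proof}

\begin{lemma}\label{lem:tau}
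For $y>0$ and $\xi=y/\beta$, we have
\begin{equation}\label{tau1}
(D-n)\,\xi^2\,\tau(y)<1+\xi^2
\end{equation}
and
\begin{equation}\label{tau2}
\xi\,|D\tau(y)-1|\le\frac{|p-2|}{2\sqrt{p-1}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $2m=(n+1)(p-2)$, so that $D=n+2+2m$ and
$$
\tau(y)=\frac{1}{\xi^{n+2}(1+\xi^2)^m}\int_0^\xi\eta^{n+1}(1+\eta^2)^m\,d\eta .
$$
If $m+1\le0$, then \eqref{tau1} is trivial. Otherwise it follows from
\begin{align*}
(2m+2)\int_0^\xi\eta^{n+1}(1+\eta^2)^m\,d\eta
&\le\xi^n\int_0^\xi(2m+2)\eta(1+\eta^2)^m\,d\eta\\
&<\xi^n(1+\xi^2)^{m+1}.
\end{align*}
Next, integrating the identity
$$
\big(\eta^{n+2}(1+\eta^2)^m\big)'=D\eta^{n+1}(1+\eta^2)^m-2m\,\eta^{n+1}(1+\eta^2)^{m-1}
$$
gives
$$
D\tau(y)-1=\frac{2m}{\xi^{n+2}(1+\xi^2)^m}\int_0^\xi\eta^{n+1}(1+\eta^2)^{m-1}\,d\eta .
$$
Moreover,
\begin{align*}
\big(\eta^{n+1}(1+\eta^2)^m\big)'&=(n+1)\eta^n(1+\eta^2)^{m-1}\big(1+(p-1)\eta^2\big)\\
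&\ge2(n+1)\sqrt{p-1}\;\eta^{n+1}(1+\eta^2)^{m-1}.
\end{align*}
So the last integral is at most $\xi^{n+1}(1+\xi^2)^m/\big(2(n+1)\sqrt{p-1}\big)$. This proves \eqref{tau2}.
\end{proof}

\subsection{Some known facts}

Let $\Sigma_t$ be a smooth family of hypersurfaces moving with velocity $\psi\nu$, where $\nu$ is a unit normal. Let $\mathrm{II}$ be the second fundamental form and $H=\dv_{\Sigma_t}\nu$ the mean curvature. Then
\begin{equation}\label{evol}
\partial_tH=-\Delta_{\Sigma_t}\psi-\big(|\mathrm{II}|^2+\Ric(\nu,\nu)\big)\psi ;
\end{equation}
see \cite{HP}. This formula is local.

Cheng's theorem \cite{Cheng} states that if $\Ric\ge(n-1)Kg$ with $K>0$ and the diameter of $M$ is at least $\pi/\sqrt K$, then $(M,g)$ is the round sphere of curvature $K$.

Finally, we recall the theorem of Crandall and Rabinowitz \cite{CR}. Let $\mathcal X$ and $\mathcal Z$ be Banach spaces. Let $F(\kappa,\phi)$ be a $C^2$ map from a neighborhood of $(\kappa_0,0)\in\mathbb R\times\mathcal X$ to $\mathcal Z$, with $F(\kappa,0)=0$. Suppose that $F_\phi(\kappa_0,0)$ has kernel $\mathbb R\phi_0\neq\{0\}$, and that its range has codimension one and does not contain $F_{\kappa\phi}(\kappa_0,0)\phi_0$. Then $F$ vanishes on a continuous curve $\big(\kappa_\varepsilon,\varepsilon(\phi_0+\chi_\varepsilon)\big)$, where $\kappa_\varepsilon\to\kappa_0$ and $\chi_\varepsilon\to0$ in $\mathcal X$ as $\varepsilon\to0$.

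\section{Reduction to one dimension: The maximal gradient on level sets}

In this section and the next, $\Ric\ge(n-1)Kg$ with $K>0$, and $v$ is a nonconstant solution of \eqref{veq}. Let $t_-=\min v$ and $t_+=\max v$, and define
$$
Y(t)=\max\{|\nabla v(x)|:\ v(x)=t\},\qquad t_-\le t\le t_+ .
$$
A dot will denote differentiation in $t$. By compactness, $Y$ is upper semicontinuous. Since $Y(t_\pm)=0$, it follows that $Y(t)\to0$ as $t\to t_\pm$.

\begin{lemma}\label{lem:hopf}
We have $e^{\sigma t_-}<b(0)<e^{\sigma t_+}$, and $Y>0$ on $(t_-,t_+)$.
\end{lemma}

\begin{proof}
Fix $t\in[t_-,t_+]$. Since $b$ is a smooth function of $y^2$, we can write \eqref{veq} as
$$
\mathcal L(v-t)=b(0)-e^{\sigma t},
$$
where $\mathcal L$ is a linear uniformly elliptic operator with bounded coefficients. We use the strong maximum principle and Hopf's lemma for nonnegative supersolutions which vanish at a point. These require no sign condition on the zeroth order coefficient.

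If $b(0)\le e^{\sigma t_-}$, then $v-t_-$ is such a supersolution. Hence $v$ is constant, which is excluded. The inequality at $t_+$ is proved in the same way.

Now let $t_-<t<t_+$. If $b(0)\le e^{\sigma t}$, choose a small geodesic ball in $\{v>t\}$ whose boundary touches $\{v=t\}$. Hopf's lemma gives $\nabla v\ne0$ at the point of contact. If $b(0)>e^{\sigma t}$, we argue likewise with $t-v$ on $\{v<t\}$.
\end{proof}

For $y>0$ and $t,\ell\in\mathbb R$, put
$$
\mathcal T(t,y,\ell)=\frac{b(y)-e^{\sigma t}-yj'(y)\,\ell}{(n-1)j(y)}.
$$
This is an affine decreasing function of $\ell$.

\begin{lemma}\label{lem:riccati}
The function $Y$ is locally semiconvex on $(t_-,t_+)$. The function $T(t)=\mathcal T\big(t,Y(t),\dot Y(t)\big)$ has locally bounded variation. The singular part of its derivative is nonpositive, and
\begin{equation}\label{riccati}
Y\dot T\le-T^2-K\qquad\text{almost everywhere.}
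\end{equation}
\end{lemma}

\begin{proof}
Let $t_0\in(t_-,t_+)$, and choose $x_0$ with $v(x_0)=t_0$ and $|\nabla v(x_0)|=Y(t_0)>0$. Let $\gamma$ be the integral curve of $\nabla v/|\nabla v|^2$ with $\gamma(t_0)=x_0$, and set $y(t)=|\nabla v|(\gamma(t))$. Since $v(\gamma(t))=t$, we have
\begin{equation}\label{support}
y\le Y\ \text{ near }t_0,\qquad y(t_0)=Y(t_0).
\end{equation}
Thus $Y$ is also lower semicontinuous, and hence continuous.

If $t_0$ stays in a compact subinterval, then $x_0$ stays in a compact set on which $\nabla v\ne0$. So the functions $y$ are defined on intervals of uniform length around $t_0$ and satisfy $|\ddot y|\le C$ with a uniform $C$. By \eqref{support}, $Y+Ct^2/2$ has a local supporting line from below at every point of the subinterval. It is therefore convex there.

In particular, $Y$ is locally Lipschitz and $\dot Y+Ct$ is locally nondecreasing. We can write $T=f_1-f_2\dot Y$ with $f_1,f_2$ locally Lipschitz and $f_2>0$. This proves the assertions about the variation of $T$ and its singular part.

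It remains to prove \eqref{riccati}. Near $x_0$ the level sets $\Sigma_t$ of $v$ are smooth. Let $\nu=\nabla v/|\nabla v|$ and $H=\dv\nu$. The left side of \eqref{veq} equals $j(|\nabla v|)H+\partial_\nu\big(j(|\nabla v|)\big)$. Hence, along $\gamma$,
\begin{equation}\label{Hgamma}
H=(n-1)\,\mathcal T(t,y,\dot y).
\end{equation}
The level sets move with velocity $\psi\nu$, where $\psi=1/|\nabla v|$. On $\Sigma_{t_0}$ the function $\psi$ has a minimum at $x_0$, so $\Delta_{\Sigma_{t_0}}\psi(x_0)\ge0$. By \eqref{evol} and $|\mathrm{II}|^2\ge H^2/(n-1)$, we get
\begin{equation}\label{Hineq}
y\,\dot H\le-\frac{H^2}{n-1}-(n-1)K\qquad\text{at }t=t_0 .
\end{equation}
Almost every $t_0$ is a point where $Y$ is twice differentiable. At such a point, \eqref{support} gives $\dot Y=\dot y$ and $\ddot Y\ge\ddot y$. Since $\mathcal T$ decreases in its last variable, \eqref{Hgamma} yields $(n-1)T=H$ and $(n-1)\dot T\le\dot H$ at $t_0$. Now \eqref{riccati} follows from \eqref{Hineq}.
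\end{proof}

We now pass to the variable $s=s(t)$ defined by $ds=dt/Y(t)$, and we denote differentiation in $s$ by a prime. We regard $Y$, $T$ and
$$
J=j(Y),\qquad X=e^{\sigma t}
$$
as functions of $s$.

\begin{prop}\label{prop:profile}
After a translation, $s$ ranges over an interval $(0,L)$ with $L\le\pi/\sqrt K$. The following statements hold.
\begin{itemize}
\item[(i)] $J$ and $X$ are locally Lipschitz, and almost everywhere
\begin{equation}\label{system}
J'=b(Y)-X-(n-1)TJ,\qquad X'=\sigma YX .
\end{equation}
\item[(ii)] The distribution $\mu=-T'-T^2-K$ is a nonnegative measure on $(0,L)$.
\item[(iii)] The function $a(s)=\exp\int_{L/2}^sT$ has finite limits $a(0),a(L)\ge0$ at the endpoints. The product $TJ$ is bounded, and it tends to $0$ at each endpoint where $a$ does not vanish.
\item[(iv)] With $s(t_-)=0$ and $s(t_+)=L$, the function $s\circ v$ is $1$-Lipschitz on $M$.
\end{itemize}
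\end{prop}

\begin{proof}
Part (i) restates the definitions of $T$ and $s$, and part (ii) restates Lemma \ref{lem:riccati}. In particular $T$ is nonincreasing. So the function $\operatorname{arccot}(T/\sqrt K)$, with values in $(0,\pi)$, is nondecreasing. Its derivative is at least $\sqrt K$ almost everywhere. It follows that $s$ ranges over an interval of length $L\le\pi/\sqrt K$, and that
\begin{equation}\label{Tbound}
-\frac1{L-s}\le-\sqrt K\cot\big(\sqrt K(L-s)\big)\le T(s)\le\sqrt K\cot(\sqrt Ks)\le\frac1s .
\end{equation}

We prove (iii) at $s=0$; the other endpoint is symmetric. On $(0,L/2]$ the function $T$ is bounded below. Hence $a$ has a finite limit at $0$, and $a(s_1)\le Ca(s)$ for $0<s_1\le s\le L/2$. By \eqref{system},
$$
(a^{n-1}J)'=a^{n-1}\big(b(Y)-X\big).
$$
The function $b(Y)-X$ is bounded, and $J\to0$ as $s\to0$. Integrating from $0$, we obtain $0<J\le Cs$ on $(0,L/2]$. By \eqref{Tbound}, $TJ$ is bounded there. If $a(0)>0$, then $T$ is integrable near $0$. Being monotone, it satisfies $sT(s)\to0$. Thus $TJ\to0$.

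For (iv), note that $s\circ v$ is continuous on $M$. On the open set $\{t_-<v<t_+\}$ it satisfies $|\nabla(s\circ v)|=|\nabla v|/Y(v)\le1$. If $v(x_1)<v(x_2)$, then a minimizing geodesic from $x_1$ to $x_2$ contains an open subarc which joins these two levels and on which $v(x_1)<v<v(x_2)$. Integration along this subarc gives $s(v(x_2))-s(v(x_1))\le d(x_1,x_2)$.
\end{proof}

\section{A monotonicity formula: Proof of Theorem \ref{thm:crit}}

We keep the notation of Section 3 and abbreviate $z(Y)$ to $z$. On $(0,L)$, define
\begin{equation}\label{E}
E=W(Y)-X-nTJ,\qquad \omega=a^n\exp\int_0^s\big((n-1)\sigma Y-nz\big).
\end{equation}
The exponential factor has positive finite limits at both endpoints, because $Y$ and $z$ are bounded.

\begin{prop}\label{prop:mono}
In the sense of measures on $(0,L)$,
\begin{equation}\label{mono}
(\omega E)'=\omega J\,\big(G(Y)+n\mu\big).
\end{equation}
Consequently,
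\begin{equation}\label{integral}
\int_0^L\omega J\,G(Y)\,ds+n\int_{(0,L)}\omega J\,d\mu\le0,
\end{equation}
with equality if and only if $a(0)=a(L)=0$.
\end{prop}

\begin{proof}
The functions $Y$, $J$, $X$ and $\omega$ are locally Lipschitz, and $T$ has locally bounded variation. So the usual product and chain rules apply. By \eqref{zW}, \eqref{system} and \eqref{E},
\begin{equation}\label{JX}
J'=E+(T+z)J,\qquad X=b(Y)-zJ-nTJ-E .
\end{equation}
Lemma \ref{lem:aux}(ii) gives $\big(W(Y)\big)'=n(z-\sigma Y)J'$. Hence
$$
E'=n(z-\sigma Y-T)J'-\sigma YX-nJT'.
$$
We insert \eqref{JX} and use $Yb(Y)=\big(\lambda-(p-1)Y^2\big)J$, which follows from \eqref{b}. This gives
\begin{align*}
E'&=\big(nz-(n-1)\sigma Y-nT\big)E\\
&\qquad+J\Big(n(z^2-T^2)-n\sigma Y(T+z)+\sigma Yz+n\sigma YT\Big)\\
&\qquad+J\Big((p-1)\sigma Y^2-\sigma\lambda-nT'\Big).
\end{align*}
The two terms containing $YT$ cancel, and the coefficient of $E$ is $-\omega'/\omega$. Therefore
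$$
(\omega E)'=\omega J\Big(nz^2-(n-1)\sigma Yz+(p-1)\sigma Y^2-\sigma\lambda-n(T'+T^2)\Big).
$$
The first three terms in parentheses add up to $Y^2P(\zeta(Y))$, and $-(T'+T^2)=K+\mu$. This proves \eqref{mono}.

By Proposition \ref{prop:profile}(iii), $E$ is bounded. So $\omega E\to0$ at each endpoint where $a$ vanishes. If $a(0)>0$, then $TJ\to0$ as $s\to0$, and
$$
E\to b(0)-e^{\sigma t_-}>0
$$
by Lemma \ref{lem:hopf}. In this case $\omega E$ has a positive limit at $0$. Similarly, if $a(L)>0$, then $E\to b(0)-e^{\sigma t_+}<0$, and $\omega E$ has a negative limit at $L$. Since $\omega JG(Y)$ is bounded and $\mu\ge0$, we may integrate \eqref{mono} over $(0,L)$. This gives \eqref{integral} and its case of equality.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:crit}.} We apply Proposition \ref{prop:mono} to $v=\log u$. Since $G\ge0$, both integrals in \eqref{integral} are nonnegative. Hence both vanish and equality holds. As $\omega J>0$ on $(0,L)$, we conclude that
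$$
G(Y)\equiv0,\qquad \mu=0,\qquad a(0)=a(L)=0 .
$$
The function $Y$ is continuous, positive, and tends to $0$ at the endpoints. So $G$ vanishes on an interval, and $G\equiv0$ by analyticity.

The identity $\mu=0$ means that $a''+Ka=0$. Since $a$ is positive on $(0,L)$ and vanishes at both ends, $L=\pi/\sqrt K$. Let $x_-$ and $x_+$ be a minimum and a maximum point of $v$. By Proposition \ref{prop:profile}(iv), $d(x_-,x_+)\ge\pi/\sqrt K$. Cheng's theorem shows that $M$ is the round sphere of curvature $K$, and $x_\pm$ are then antipodal. For every $x\in M$,
$$
s(v(x))\le d(x,x_-),\qquad L-s(v(x))\le d(x,x_+)=L-d(x,x_-).
$$
Thus $s(v(x))=d(x,x_-)$, and $u$ is an increasing function of the distance from $x_-$. \qed

\section{Nonconstant solutions on round spheres: Proof of Theorem \ref{thm:bif}}

\noindent\textbf{Proof of Theorem \ref{thm:bif}.} Let $g_0$ be the metric of the unit sphere $\mathbb S^n$, and let $\theta\in[0,\pi]$ be the $g_0$-distance from a pole. Fix $0<\alpha<1$. Let $\mathcal X$ and $\mathcal Z$ consist of the functions of $\theta$ in $C^{2,\alpha}(\mathbb S^n)$ and $C^{0,\alpha}(\mathbb S^n)$ respectively. Define $v_0$ by $e^{\sigma v_0}=b(0)=\lambda\beta^{p-2}$.

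For the metric $g_0/\kappa$, which has curvature $\kappa>0$, equation \eqref{veq} for $v=v_0+\phi$ reads $F(\kappa,\phi)=0$, where
$$
F(\kappa,\phi)=\kappa\dv_0\Big((\beta^2+\kappa|\nabla\phi|_0^2)^{\frac{p-2}{2}}\nabla_0\phi\Big)-b\big(\sqrt\kappa\,|\nabla\phi|_0\big)+e^{\sigma(v_0+\phi)} .
$$
The map $F:(0,\infty)\times\mathcal X\to\mathcal Z$ is smooth, $F(\kappa,0)=0$, and
$$
F_\phi(\kappa,0)=\beta^{p-2}(\kappa\Delta_0+\sigma\lambda).
$$
At $\kappa=K_0=\sigma\lambda/n$, the kernel of this operator in $\mathcal X$ is spanned by $\phi_0=-\cos\theta$. Its range is the $L^2$-orthogonal complement of $\phi_0$ in $\mathcal Z$. This range does not contain $F_{\kappa\phi}(K_0,0)\phi_0=-n\beta^{p-2}\phi_0$. The theorem of Crandall and Rabinowitz therefore gives solutions
$$
v_\varepsilon=v_0+\varepsilon(-\cos\theta+\chi_\varepsilon),\qquad \|\chi_\varepsilon\|_{C^{2,\alpha}}\to0,
$$
on spheres of curvature $K_\varepsilon\to K_0$. We set $u_\varepsilon=e^{v_\varepsilon}$.

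Since $\partial_\theta\chi_\varepsilon$ vanishes at both poles, $|\partial_\theta\chi_\varepsilon|\le C\|\chi_\varepsilon\|_{C^2}\sin\theta$. Hence, after decreasing $\varepsilon_0$, we have $\partial_\theta v_\varepsilon>0$ on $(0,\pi)$ for $0<\varepsilon<\varepsilon_0$. We apply Sections 3 and 4 to $v_\varepsilon$ with $K=K_\varepsilon$. The level sets are geodesic spheres on which $|\nabla v_\varepsilon|$ is constant, so $s$ is the distance from the pole. By \eqref{Hgamma}, $T=\sqrt{K_\varepsilon}\cot(\sqrt{K_\varepsilon}s)$. Thus $\mu=0$ and $a(0)=a(L)=0$, and Proposition \ref{prop:mono} gives
\begin{equation}\label{sphereid}
(nK_\varepsilon-\sigma\lambda)\int_0^L\omega J\,ds=-\int_0^L\omega J\,Y^2P(\zeta(Y))\,ds .
\end{equation}

Suppose that $P(\zeta_0)<0$. Since $\max Y\to0$ as $\varepsilon\to0$, Lemma \ref{lem:aux}(i) shows that the right side of \eqref{sphereid} is positive for small $\varepsilon$. This proves (i). Under the assumptions of (ii), we have $\zeta\equiv\zeta_\infty$ by \eqref{diff} and Lemma \ref{lem:aux}(i), and $P(\zeta_\infty)=0$ by \eqref{Pinfty}. So the right side of \eqref{sphereid} vanishes. This proves (ii). \qed

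\section{Uniqueness and rigidity of separable solutions: Proof of Theorem \ref{thm:LE}}

\noindent\textbf{Proof of Theorem \ref{thm:LE}.} We may assume $\lambda>0$, since otherwise there is no solution. Set
$$
\delta=p(\beta+1)-n=\frac{D-(n-p)q}{\sigma}.
$$
The three cases of the theorem correspond to $\delta>0$, $\delta=0$ and $\delta<0$. By \eqref{LE}, we have
$$
\beta\sigma=p,\qquad \beta q=(\beta+1)(p-1)+1,\qquad \beta\Lambda=n-(\beta+1)(p-1).
$$
It follows that
\begin{equation}\label{LE1}
n-\sigma\lambda=n-p\big(n-(\beta+1)(p-1)\big)=(p-1)\delta .
\end{equation}
In particular, $\lambda>0$ holds automatically when $\delta\le0$. In the same way,
$$
\beta A=np-(p-1)\beta-n+(\beta+1)(p-1)=(n+1)(p-1)
$$
and
\begin{equation}\label{LE2}
\beta(D\Lambda-nq)=n(D-1)-(D+n)(\beta+1)(p-1)=-(n+1)(p-1)\delta .
\end{equation}
Therefore \eqref{zeta2} becomes
$$
\zeta(y)=\frac{p-1}{\beta}\big(1-\delta\tau(y)\big).
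$$
Substituting this into \eqref{P}, we obtain
\begin{align*}
P(\zeta(y))&=\frac{p-1}{\beta^2}\Big(n(p-1)(1-\delta\tau)^2-p(n-1)(1-\delta\tau)+p\beta\Big)\\
&=\frac{(p-1)\delta}{\beta^2}\Big(1-(D-n)\tau+n(p-1)\delta\tau^2\Big).
\end{align*}
With $K=1$ and $\xi=y/\beta$, this and \eqref{LE1} give
\begin{equation}\label{GLE}
G(y)=(p-1)\,\delta\,\Big(1+\xi^2-(D-n)\xi^2\tau+n(p-1)\delta\,\xi^2\tau^2\Big).
\end{equation}

If $\delta>0$, then $G>0$ by \eqref{tau1}, and Theorem \ref{thm:crit} proves (i).

If $\delta=0$, then $G\equiv0$, and Theorem \ref{thm:crit} gives the first assertion of (ii). In this case $\sigma\lambda=n$ by \eqref{LE1} and $D\lambda=nq\beta^2$ by \eqref{LE2}. So the solutions $u_\varepsilon$ of Theorem \ref{thm:bif} all live on the unit sphere, which is the second assertion.

If $\delta<0$, then $K_0=\sigma\lambda/n>1$ by \eqref{LE1}. Hence $K_\varepsilon>1$ for small $\varepsilon$, and (iii) follows from Theorem \ref{thm:bif}. \qed

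\section{Uniqueness for general coefficients: Proofs of Theorem \ref{thm:alg} and Theorem \ref{thm:lin}}

\noindent\textbf{Proof of Theorem \ref{thm:alg}.} Since $(n-p)q<D$, formula \eqref{Pinfty} shows that $P(\zeta_\infty)>0$. The discriminant of $P$ is
$$
\mathfrak d=P'(\zeta_\infty)^2-4nP(\zeta_\infty)=\sigma\big((n-1)^2\sigma-4n(p-1)\big).
$$
For every real $h$, completing the square gives
$$
P(\zeta_\infty+h)=P(\zeta_\infty)\Big(1+\frac{P'(\zeta_\infty)\,h}{2P(\zeta_\infty)}\Big)^2-\frac{\mathfrak d\,h^2}{4P(\zeta_\infty)}\ \ge\ -\frac{\mathfrak d_+\,h^2}{4P(\zeta_\infty)} .
$$
We take $h=\zeta(y)-\zeta_\infty$. By \eqref{zetaG} and \eqref{tau2},
$$
y\,|h|=\frac{|D\lambda-nq\beta^2|}{(n+1)D\beta}\;\xi\,|D\tau(y)-1|\le\frac{|p-2|\,|D\lambda-nq\beta^2|}{2(n+1)D\beta\sqrt{p-1}} .
$$
Combining the last two inequalities with \eqref{Pinfty}, we obtain
$$
y^2P(\zeta(y))\ge-\frac{(p-2)^2(D\lambda-nq\beta^2)^2\,\mathfrak d_+}{16\,n(n+1)^2(p-1)^2\,q\,\beta^2\,\big(D-(n-p)q\big)} .
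$$
Thus \eqref{alg} implies $G\ge0$. Since $P(\zeta(y))\to P(\zeta_\infty)>0$ as $y\to\infty$, the function $G$ does not vanish identically. By Theorem \ref{thm:crit}, every solution is constant. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:lin}.} By Lemma \ref{lem:aux}(i) and the hypothesis on $P$, we have $P(\zeta(y))\ge0$ for all $y>0$. Hence $G\ge nK-\sigma\lambda\ge0$.

Suppose that a nonconstant solution exists. By Theorem \ref{thm:crit}, $M$ is the round sphere of curvature $K$ and $G\equiv0$. Therefore $nK=\sigma\lambda$ and $P(\zeta(y))\equiv0$. The continuous function $\zeta$ then takes at most two values, so it is constant. This means that $\zeta_0=\zeta_\infty$ and $P(\zeta_\infty)=0$. In view of \eqref{diff} and \eqref{Pinfty}, we arrive at \eqref{exceptional}. \qed

\end{document}
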